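\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\par\smallskip\noindent{\it Proof: }}
\newcommand{\pfof}[1]{\par\medskip\noindent{\it Proof of #1: }}
\newcommand{\pff}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}

\title{An unrestricted dichotomy for quotients of subspaces\\ of reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Banach space is {\em quotient hereditarily indecomposable} (QHI) if no quotient of a subspace of it is decomposable. We prove that every infinite dimensional reflexive space has a quotient of a subspace which either has an unconditional basis or is QHI. Ferenczi had obtained this with a restricted form of the QHI property, and asked whether the restriction can be removed. Our theorem removes it for all spaces having an infinite dimensional reflexive quotient of a subspace. For an arbitrary infinite dimensional space $X$, we deduce that either $X$ has a reflexive QHI quotient of a subspace, or $X^{**}$ has a quotient of a subspace with an unconditional basis.
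\end{abstract}

\section{Introduction}

A Banach space is {\em decomposable} if it is the topological direct sum of two closed infinite dimensional subspaces, and {\em hereditarily indecomposable} (HI) if it is infinite dimensional and none of its subspaces is decomposable. Gowers and Maurey \cite{GM} constructed the first HI space. Gowers then showed that such spaces are the only obstruction to the existence of unconditional basic sequences.

\begin{theo}[Gowers \cite{G2}]
Every infinite dimensional Banach space contains an unconditional basic sequence or an HI subspace.
\end{theo}

We study the corresponding statement for quotients of subspaces. Scalars may be real or complex, and subspaces are closed. A {\em QS-space} of $X$ is an infinite dimensional space $Y/Z$, where $Z\subset Y\subset X$ are subspaces. The kernel $Z$ may have any dimension; otherwise the spaces in our statements are infinite dimensional. A QS-space of a QS-space of $X$ is isometrically a QS-space of $X$. A sequence $(e_i)$ of non zero vectors is {\em $C$-unconditional} if
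$$\Big\|\sum_i\eps_ia_ie_i\Big\|\leq C\Big\|\sum_ia_ie_i\Big\|$$
for all finitely supported scalar sequences $(a_i)$ and all signs $\eps_i=\pm1$. It is then an unconditional basis of its closed span.

\subsection{QHI spaces and the restricted dichotomy}

A space is {\em quotient hereditarily indecomposable} (QHI) if none of its QS-spaces is decomposable, that is, if all its infinite dimensional quotients are HI. The notion is due to Ferenczi \cite{F1}. He proved that the space of Gowers and Maurey, which is reflexive, is QHI, that some HI spaces are not QHI, and that the dual of a reflexive QHI space is QHI.

In \cite{F2} he introduced a weaker property. Let $V$ have a finite dimensional decomposition, and call $Z\subset V$ a {\em block kernel} if it is spanned by subspaces supported on successive finite intervals of the decomposition. Then $V$ has the {\em restricted QHI property} if $V/Z$ is HI for every block kernel $Z$ of infinite codimension.

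\begin{theo}[Ferenczi \cite{F2}]\label{restricted}
Every Banach space has a QS-space which either has an unconditional basis, or has the restricted QHI property with respect to some finite dimensional decomposition.
\end{theo}

The restricted property depends on a decomposition, and does not pass to arbitrary QS-spaces. As observed in \cite{F2}, a space of Argyros, Arvanitakis and Tolias \cite{AAT} has this property and yet has $\ell_2$ as a quotient. Ferenczi asked whether the restriction can be removed from Theorem \ref{restricted} (\cite[Question 22]{F2}; we use the numbering of the arXiv version). We know of no earlier answer, even for uniformly convex spaces.

\subsection{Angles between QS-pairs}

A {\em QS-pair} of $X$ is a pair $p=(Z_p,Y_p)$ of subspaces $Z_p\subset Y_p\subset X$ with $\dim Y_p/Z_p=\infty$. We think of $Y_p$ as its supply of vectors and of the annihilator $Z_p^\perp\subset X^*$ as its supply of functionals. We write
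$$q\leq p\quad\mbox{if}\quad Z_p\subset Z_q\subset Y_q\subset Y_p.$$
The QS-spaces of $Y_p/Z_p$ are exactly the spaces $Y_q/Z_q$ with $q\leq p$.

A {\em $(p,q)$-system} is a quadruple $(u,v,g,h)$ such that
$$u\in Y_p,\quad v\in Y_q,\quad g\in Z_p^\perp,\quad h\in Z_q^\perp,\quad g(v)=h(u)=0.$$
Up to notation, the following {\em angle} is the one defined in \cite[Section 1.2]{F2}:
$$A(p,q)=\inf\frac{\norm{u+v}\norm{g+h}}{|g(u)-h(v)|},$$
where the infimum runs over the $(p,q)$-systems with $g(u)\neq h(v)$. Systems with $v=0$ and $h=0$ show that $A(p,q)\leq1$. The next observation also comes from \cite{F2}.

\begin{prop}\label{angle}
Suppose that $Z_p=Z_q=Z$ and that $\norm{u-v}_{X/Z}\leq C\norm{u+v}_{X/Z}$ for all $u\in Y_p$, $v\in Y_q$. Then $A(p,q)\geq1/C$. Consequently, if $r$ is a QS-pair and $A(p,q)=0$ for all $p,q\leq r$, then $Y_r/Z_r$ is QHI.
\end{prop}

\pf For a $(p,q)$-system we have $g+h\in Z^\perp$, so
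$$|g(u)-h(v)|=|(g+h)(u-v)|\leq C\norm{g+h}\norm{u+v}.$$
A decomposable QS-space of $Y_r/Z_r$ has the form $Y_p/Z\oplus Y_q/Z$, where $p,q\leq r$ have the same kernel $Z$. These pairs satisfy the hypothesis for some $C$.\pff

\subsection{The dichotomy without restriction}

Our main result answers Ferenczi's question for reflexive spaces.

\begin{theo}\label{main}
Every reflexive Banach space has a QS-space $V$ such that either

i) $V$ has an unconditional basis, or

ii) $V$ is quotient hereditarily indecomposable.
\end{theo}

Both cases occur, and they remain incompatible after passing to QS-spaces. Indeed ii) is inherited by QS-spaces, whereas every QS-space of a reflexive space with an unconditional basis contains an unconditional basic sequence, by a theorem of Odell \cite{O}. We prove the more precise Theorem \ref{precise}. It gives the optimal unconditional constant in case i), and in case ii) it shows that the angle between any two QS-pairs is zero, even when their kernels differ.

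Theorem \ref{main} applies to every space having a reflexive QS-space. This leads to the following refinement of Theorem \ref{restricted}.

\begin{theo}\label{three}
Every Banach space has a QS-space $V$ with one of the following mutually exclusive properties:

i) $V$ has an unconditional basis;

ii) $V$ is reflexive, has a basis, and is QHI;

iii) $V$ has the restricted QHI property, and for every QS-space $W$ of $V$, neither $W$ nor $W^*$ contains $c_0$, $\ell_1$ or an infinite dimensional reflexive subspace.
\end{theo}

The third case can be dispensed with if the unconditional QS-space is allowed to come from the bidual.

\begin{theo}\label{bidual}
For every Banach space $X$, either $X$ has a reflexive QHI QS-space, or $X^{**}$ has a QS-space with an unconditional basis. In particular, the conclusion of Theorem \ref{main} holds for every bidual space.
\end{theo}

We do not settle Ferenczi's question for all Banach spaces. It remains open for spaces as in Theorem \ref{three} iii), on which the last section gives a partial result.

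\medskip

Let us comment on the proof. The argument of \cite{F2} represents QS-spaces by sequences of finite dimensional blocks, and this is the origin of the restriction. We use no basis. We order all QS-pairs by inclusion modulo finite dimensional spaces, an order in which decreasing sequences have lower bounds. This lets us stabilize a real function of a vector, a functional and a number. The stabilization is a numerical form of the acceptance and rejection scheme in Maurey's proof of Gowers' theorem \cite{M}. The idea of following vectors, functionals and signs together is Ferenczi's \cite{F2}.

The stabilized function controls only weakly null increments, while a quotient norm involves all the vectors of the kernel. Weak compactness closes this gap (Lemma \ref{step}). This step plays the part that Johnson's technique of ``killing the overlap'' plays in the work of Johnson and Zheng on quotients \cite{JZ}.

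Theorems \ref{three} and \ref{bidual} follow by combining Theorem \ref{main} with known results, mainly Theorem \ref{restricted} and a theorem of Argyros, Dodos and Kanellopoulos \cite{ADK}.

\section{Proof of the theorems}

\subsection{Almost inclusion of QS-pairs}

For subspaces $M,N$ of $X$, write $M\subset^*N$ if $M\cap N$ has finite codimension in $M$. Equivalently, $M\subset N+E$ for some finite dimensional $E$. For QS-pairs, write
$$q\leq^*p\quad\mbox{if}\quad Z_p\subset^*Z_q\ \mbox{ and }\ Y_q\subset^*Y_p.$$
This relation is transitive, and is implied by $q\leq p$.

For $G\subset X^*$, let $G_\perp$ be the common kernel of the elements of $G$. If $q\leq^*p$, there are finite sets $F\subset X$ and $G\subset X^*$ such that
\begin{equation}\label{cofinite}
Y_q\cap G_\perp\subset Y_p\qquad\mbox{and}\qquad Z_q^\perp\cap F^\perp\subset Z_p^\perp.
\end{equation}
Indeed, take $F$ with $Z_p\subset Z_q+{\rm span}\,F$. For $G$, take extensions to $X$ of finitely many functionals on $Y_q$ whose common kernel is $Y_q\cap Y_p$.

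\begin{lemm}\label{order}
a) If $q\leq^*p$, there is a QS-pair $r$ with $r\leq p$ and $r\leq^*q$.

b) If $p_1\geq p_2\geq\cdots$ are QS-pairs, there is a QS-pair $p\leq p_1$ with $p\leq^*p_n$ for all $n$.
\end{lemm}

\pf a) Write $Z_p=(Z_p\cap Z_q)+E$ with $E$ finite dimensional, and let
$$Z_r=(Y_p\cap Z_q)+E,\qquad Y_r=(Y_p\cap Y_q)+E.$$
These subspaces are closed, and $Z_p\subset Z_r\subset Y_r\subset Y_p$. Since $Y_p\cap Y_q$ has finite codimension in $Y_q$, the image of $Y_r$ in $X/Z_q$ is infinite dimensional. The image of $Z_r$ is finite dimensional, so $r$ is a QS-pair. Finally $Y_r\subset Y_q+E$, and $Y_p\cap Z_q$ has finite codimension in $Z_q$. Hence $r\leq^*q$.

b) Write $p_n=(Z_n,Y_n)$. We choose inductively $y_n\in Y_n$ and $f_n\in Z_n^\perp$ with $f_n(y_m)=\delta_{nm}$. At step $n$, the image of $Y_n\cap\{f_1,\dots,f_{n-1}\}_\perp$ in $X/Z_n$ is infinite dimensional. This subspace therefore contains a vector $y_n$ outside the closed subspace $Z_n+{\rm span}\{y_1,\dots,y_{n-1}\}$, and the Hahn--Banach theorem gives $f_n$.

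Let $Y$ be the closed span of all the spaces $Z_n$ and all the vectors $y_n$, and let $Z=Y\cap\{f_1,f_2,\dots\}_\perp$. The $y_n$ are independent modulo $Z$, and $Z_1\subset Z\subset Y\subset Y_1$. So $p=(Z,Y)$ is a QS-pair and $p\leq p_1$. Since $Z_m\subset Y_n$ for all $m$ and $n$, and $f_m$ vanishes on $Z_n$ for $m\geq n$, we have
$$Y\subset Y_n+{\rm span}\{y_1,\dots,y_{n-1}\},\qquad Z_n\cap\{f_1,\dots,f_{n-1}\}_\perp\subset Z.$$
Thus $p\leq^*p_n$.\pff

\begin{defi}
A {\em null sequence} of a QS-pair $p$ is a sequence $(w_m,k_m)_m$ in $Y_p\times Z_p^\perp$ such that $w_m\to0$ weakly and $k_m\to0$ weak$^*$.
\end{defi}

Null sequences are bounded. Up to a perturbation, they are not affected by finite dimensional changes.

\begin{lemm}\label{perturb}
Let $q\leq^*p$, let $(w_m,k_m)$ be a null sequence of $q$, and let $F\subset X$ and $G\subset X^*$ be finite. There are $w_m'\in Y_p\cap G_\perp$ and $k_m'\in Z_p^\perp\cap F^\perp$ such that $\norm{w_m-w_m'}\to0$ and $\norm{k_m-k_m'}\to0$.
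\end{lemm}

\pf Enlarge $F$ and $G$ so that (\ref{cofinite}) holds. On the finite dimensional space $Y_q/(Y_q\cap G_\perp)$, the quotient norm is equivalent to $\sum_{g\in G}|g(\cdot)|$. So the distance from $w_m$ to $Y_q\cap G_\perp$ tends to $0$. In the same way the distance from $k_m$ to $Z_q^\perp\cap F^\perp$ tends to $0$.\pff

\subsection{Stabilization}

In this subsection we assume only that $X^*$ is separable.

A {\em state} is an element $s=(x,f,t)$ of $S=X\times X^*\times\R$. With the norm $\max(\norm x,\norm f,|t|)$, the space $S$ is separable. The {\em payoff} of a state is
$$\pi(x,f,t)=\min\{t,\ 1-\norm x,\ 1-\norm f\}.$$
This function is $1$-Lipschitz and at most $1$. For $w\in X$, $k\in X^*$ and $\eps=\pm1$, let
$$[w,k]_\eps=(w,\ k,\ \eps\re k(w))\in S.$$

\begin{defi}
Let $p,q$ be QS-pairs. For finite sets $F\subset X$ and $G\subset X^*$, let $\Sigma_{p,q}(F,G)$ be the set of states
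$$\big(u+v,\ g+h,\ \re(g(u)-h(v))\big),$$
where $(u,v,g,h)$ is a $(p,q)$-system with $u,v\in G_\perp$ and $g,h\in F^\perp$. For $s\in S$, let
$$\Phi_{p,q}(s)=\inf_{F,G}\ \sup\{\pi(s+\sigma):\sigma\in\Sigma_{p,q}(F,G)\}.$$
\end{defi}

\begin{lemm}\label{phi}
a) The function $\Phi_{p,q}$ is $1$-Lipschitz, and $\pi\leq\Phi_{p,q}\leq1$. If $p'\leq^*p$ and $q'\leq^*q$, then $\Phi_{p',q'}\leq\Phi_{p,q}$.

\smallskip
\noindent Now let $\eps=\pm1$, and let $r=p$ if $\eps=1$ and $r=q$ if $\eps=-1$.
\smallskip

b) If $F,G$ are finite, $w\in Y_r\cap G_\perp$ and $k\in Z_r^\perp\cap F^\perp$, then for all $s\in S$,
$$\Phi_{p,q}(s+[w,k]_\eps)\leq\sup\{\pi(s+\sigma):\sigma\in\Sigma_{p,q}(F,G)\}.$$

c) If $(w_m,k_m)$ is a null sequence of some $r'\leq^*r$, then for all $s\in S$,
$$\limsup_m\Phi_{p,q}(s+[w_m,k_m]_\eps)\leq\Phi_{p,q}(s).$$
\end{lemm}

\pf a) The bounds hold because $0\in\Sigma_{p,q}(F,G)$ and $\pi\leq1$. Real valued suprema and infima of $1$-Lipschitz functions are $1$-Lipschitz. By (\ref{cofinite}) there are finite sets $F_0,G_0$ such that
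$$\Sigma_{p',q'}(F\cup F_0,G\cup G_0)\subset\Sigma_{p,q}(F,G)$$
for all $F,G$. This gives the last assertion.

b) It is enough to show that
$$[w,k]_\eps+\Sigma_{p,q}(F\cup\{w\},G\cup\{k\})\subset\Sigma_{p,q}(F,G).$$
Let the system $(u,v,g,h)$ define an element $\sigma$ of $\Sigma_{p,q}(F\cup\{w\},G\cup\{k\})$. In particular $k(u)=k(v)=g(w)=h(w)=0$. If $\eps=1$, then $(w+u,v,k+g,h)$ is a $(p,q)$-system, and
$$(k+g)(w+u)-h(v)=k(w)+g(u)-h(v).$$
If $\eps=-1$, then $(u,w+v,g,k+h)$ is a $(p,q)$-system, and
$$g(u)-(k+h)(w+v)=-k(w)+g(u)-h(v).$$
In both cases the vectors of the new system lie in $G_\perp$, its functionals lie in $F^\perp$, and it defines the state $[w,k]_\eps+\sigma$.

c) Fix $F,G$, and take $w_m'\in Y_r\cap G_\perp$ and $k_m'\in Z_r^\perp\cap F^\perp$ as in Lemma \ref{perturb}. The sequences are bounded, so $[w_m,k_m]_\eps-[w_m',k_m']_\eps\to0$ in $S$. By a) and b), the upper limit is at most $\sup\{\pi(s+\sigma):\sigma\in\Sigma_{p,q}(F,G)\}$. Now take the infimum over $F,G$.\pff

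For a QS-pair $r$ and $s\in S$, let
$$\rho_r(s)=\inf\{\Phi_{p,q}(s):p,q\leq r\}.$$
Again $\rho_r$ is $1$-Lipschitz and $\pi\leq\rho_r\leq1$. Moreover
\begin{equation}\label{monotone}
r'\leq^*r\quad\Longrightarrow\quad\rho_r\leq\rho_{r'}.
\end{equation}
Indeed, given $p',q'\leq r'$, Lemma \ref{order} a) provides $p,q\leq r$ with $p\leq^*p'$ and $q\leq^*q'$, and then $\Phi_{p,q}\leq\Phi_{p',q'}$.

\begin{lemm}\label{stable}
There is a QS-pair $r$ such that $\rho_{r'}=\rho_r$ for all $r'\leq r$. We call such a pair {\em stabilizing}.
\end{lemm}

\pf Let $D$ be a countable dense subset of $S$, and let $(s_n)_{n\geq1}$ list each element of $D$ infinitely often. Starting with $r_0=(\{0\},X)$, choose $r_n\leq r_{n-1}$ so that
$$\rho_{r_n}(s_n)\geq\sup\{\rho_p(s_n):p\leq r_{n-1}\}-1/n.$$
By Lemma \ref{order} b) there is $r$ with $r\leq^*r_n$ for all $n$. Let $r'\leq r$ and $n\geq1$. By Lemma \ref{order} a) there is $p\leq r_{n-1}$ with $p\leq^*r'$. Then (\ref{monotone}) gives
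$$\rho_r(s_n)\leq\rho_{r'}(s_n)\leq\rho_p(s_n)\leq\rho_{r_n}(s_n)+1/n\leq\rho_r(s_n)+1/n.$$
Hence $\rho_{r'}=\rho_r$ on $D$, and by continuity on $S$.\pff

In Lemma \ref{phi} c) the two signs require different QS-pairs. After stabilization, a single pair serves for both signs and for all states.

\begin{prop}\label{key}
Let $r$ be stabilizing and write $\rho=\rho_r$. Let $p,q\leq r$ satisfy $A(p,q)>0$, and let $C=1/A(p,q)$. Then there is a QS-pair $(Z,Y)\leq p$ such that
\begin{equation}\label{start}
\rho(y,\ f,\ \re f(y)-C)\leq0\qquad\mbox{for all }y\in Y,\ f\in Z^\perp,
\end{equation}
and such that for every $s\in S$, every $\eps=\pm1$ and every null sequence $(w_m,k_m)$ of $(Z,Y)$,
\begin{equation}\label{decrease}
\limsup_m\rho(s+[w_m,k_m]_\eps)\leq\rho(s).
\end{equation}
\end{prop}

\pf By the definition of the angle, every $\sigma=(x,f,t)\in\Sigma_{p,q}(\emptyset,\emptyset)$ satisfies $t\leq C\norm x\norm f$. Hence $\pi((0,0,-C)+\sigma)\leq0$. Since $\rho\leq\Phi_{p,q}$, Lemma \ref{phi} b) with $\eps=1$ and $F=G=\emptyset$ gives the inequality in (\ref{start}) for all $y\in Y_p$ and $f\in Z_p^\perp$. So (\ref{start}) holds for every $(Z,Y)\leq p$.

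Let $D$ be a countable dense subset of $S$, and let $(s_n,\eps_n)_{n\geq1}$ list each element of $D\times\{-1,1\}$ infinitely often. We define $p=r_0\geq r_1\geq\cdots$ as follows. Since $\rho_{r_{n-1}}=\rho$, there are $p_n,q_n\leq r_{n-1}$ with
$$\Phi_{p_n,q_n}(s_n)\leq\rho(s_n)+1/n.$$
Let $r_n=p_n$ if $\eps_n=1$, and $r_n=q_n$ if $\eps_n=-1$. By Lemma \ref{order} b) there is $(Z,Y)\leq p$ with $(Z,Y)\leq^*r_n$ for all $n$.

Let $(w_m,k_m)$ be a null sequence of $(Z,Y)$. For each $n$ we have $\rho\leq\Phi_{p_n,q_n}$ on all of $S$, so Lemma \ref{phi} c) gives
$$\limsup_m\rho(s_n+[w_m,k_m]_{\eps_n})\leq\Phi_{p_n,q_n}(s_n)\leq\rho(s_n)+1/n.$$
This proves (\ref{decrease}) for $s\in D$ and both signs. It extends to all $s\in S$ because $\rho$ is $1$-Lipschitz.\pff

\subsection{The dichotomy in reflexive spaces}

Now let $X$ be separable and reflexive, and let $\rho$, $C$ and $(Z,Y)$ be as in Proposition \ref{key}. Let $Q:Y\to Y/Z$ be the quotient map. Elements of $Z^\perp$ act on $Y/Z$ by $f(Qy)=f(y)$, and they compute its norm.

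For linearly independent $e_1,\dots,e_n\in Y/Z$, let
$$\beta(e_1,\dots,e_n)=\sup\ \rho\Big(x,\ f,\ \re\sum_{i=1}^n\eps_ia_if(e_i)-C\Big).$$
The supremum is over all signs $\eps_i$, all scalars $a_i$, and all $x\in Y$ and $f\in Z^\perp$ such that
$$\norm x\leq1,\qquad\norm f\leq1,\qquad Qx=\sum_{i=1}^na_ie_i.$$
When $n=0$ the last condition means that $x\in Z$. Then $f(x)=0$, so (\ref{start}) gives $\beta(\emptyset)\leq0$.

\begin{lemm}\label{step}
Let $n\geq0$, let $e_1,\dots,e_n\in Y/Z$ be linearly independent, and let $(v_m)$ be a normalized weakly null sequence in $Y/Z$. Then $e_1,\dots,e_n,v_m$ are linearly independent for large $m$, and
$$\limsup_m\beta(e_1,\dots,e_n,v_m)\leq\beta(e_1,\dots,e_n).$$
\end{lemm}

\pf The sequence $(v_m)$ has no norm convergent subsequence. So there is $\delta>0$ such that, for large $m$, the distance from $v_m$ to ${\rm span}\{e_1,\dots,e_n\}$ is at least $\delta$. This proves the first assertion.

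Suppose the inequality fails. After passing to a subsequence, we find $\lambda>\beta(e_1,\dots,e_n)$, signs $\eps_1,\dots,\eps_n,\eps$ not depending on $m$, and $x_m\in Y$, $f_m\in Z^\perp$ of norm at most $1$, such that
$$Qx_m=\sum_{i=1}^na_{i,m}e_i+b_mv_m\qquad\mbox{and}\qquad\rho(x_m,f_m,t_m)\geq\lambda,$$
where
$$t_m=\re\Big(\sum_{i=1}^n\eps_ia_{i,m}f_m(e_i)+\eps\,b_mf_m(v_m)\Big)-C.$$
We have $|b_m|\leq1/\delta$, so the $a_{i,m}$ are bounded as well. By reflexivity, we may pass to a further subsequence so that $a_{i,m}\to a_i$ for each $i$, $x_m\to x$ weakly, and $f_m\to f$ weakly. Then $x\in Y$ and $f\in Z^\perp$ have norm at most $1$, and $Qx=\sum_{i=1}^na_ie_i$. Therefore the state
$$s=(x,f,t),\qquad t=\re\sum_{i=1}^n\eps_ia_if(e_i)-C,$$
satisfies $\rho(s)\leq\beta(e_1,\dots,e_n)$.

Let $w_m=x_m-x$ and $k_m=f_m-f$. Then $(w_m,k_m)$ is a null sequence of $(Z,Y)$. Since $\norm{Qw_m-b_mv_m}\to0$ and $f(v_m)\to0$, we have
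$$k_m(w_m)-b_mf_m(v_m)\to0.$$
Also $a_{i,m}f_m(e_i)\to a_if(e_i)$ for each $i$. It follows that
$$(x_m,f_m,t_m)-\big(s+[w_m,k_m]_\eps\big)\to0\quad\mbox{in }S.$$
As $\rho$ is Lipschitz, (\ref{decrease}) gives $\lambda\leq\rho(s)\leq\beta(e_1,\dots,e_n)$, a contradiction.\pff

\begin{theo}\label{precise}
Every separable reflexive space $X$ has a QS-pair $r$ with the following property. Whenever $p,q\leq r$ and $A(p,q)>0$, there is a QS-pair $(Z,Y)\leq p$ such that, for every $C'>1/A(p,q)$, every normalized weakly null sequence in $Y/Z$ has a $C'$-unconditional subsequence.
\end{theo}

\pf Let $r$ be stabilizing. Given $p$ and $q$, let $C$ and $(Z,Y)$ be as in Proposition \ref{key}. Fix $0<\eta<1$ with $(C+\eta)/(1-\eta)^2\leq C'$. Since $\beta(\emptyset)\leq0$, repeated use of Lemma \ref{step} gives a subsequence $(e_n)$ of the given sequence such that
$$\beta(e_1,\dots,e_n)<\eta\qquad\mbox{for all }n.$$

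Suppose that $\norm{\sum_{i\leq n}a_ie_i}<1-\eta$, and let $e=\sum_{i\leq n}\eps_ia_ie_i$ for some signs $\eps_i$. Choose $x\in Y$ and $f\in Z^\perp$, both of norm at most $1-\eta$, with
$$Qx=\sum_{i\leq n}a_ie_i\qquad\mbox{and}\qquad f(e)=(1-\eta)\norm e.$$
Since $\pi\leq\rho$, we have
$$\min\big\{(1-\eta)\norm e-C,\ 1-\norm x,\ 1-\norm f\big\}\leq\beta(e_1,\dots,e_n)<\eta.$$
The last two terms of the minimum are at least $\eta$. Hence $\norm e\leq(C+\eta)/(1-\eta)$. By homogeneity, $(e_n)$ is $C'$-unconditional.\pff

\pfof{Theorem \ref{main}} Pass to a separable subspace and take $r$ from Theorem \ref{precise}. If $A(p,q)=0$ for all $p,q\leq r$, then $Y_r/Z_r$ is QHI by Proposition \ref{angle}. Otherwise Theorem \ref{precise} provides a space $Y/Z$. Being reflexive and infinite dimensional, it contains a normalized weakly null sequence. The closed span of an unconditional subsequence is a QS-space satisfying i).\pff

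\subsection{Arbitrary Banach spaces}

We use the following published results.

\begin{itemize}
\item[(A)] A space with an unconditional basis is reflexive or contains $c_0$ or $\ell_1$ (James; see \cite[1.c.12]{LT}).
\item[(B)] If $E^*$ contains $c_0$, then $E$ contains $\ell_1$ (Bessaga and Pe\l czy\'nski; see \cite[2.e.8]{LT}).
\item[(C)] If $E$ is separable and $E^*$ contains $\ell_1$, then $c_0$ is a quotient of $E$ \cite{JR}.
\item[(D)] If $E^{**}$ is separable, then $E$ has an infinite dimensional reflexive subspace \cite{JR}.
\item[(E)] If $E$ is separable, does not contain $\ell_1$, and has non separable dual, then $E^{**}$ contains an unconditional family of the size of the continuum \cite{ADK}.
\end{itemize}

The next lemma is well known (compare \cite{HJ}).

\begin{lemm}\label{dual}
If $E^*$ has an infinite dimensional reflexive subspace, then $E$ has a reflexive QS-space. If $E^*$ contains an unconditional basic sequence, then $E$ has a QS-space with an unconditional basis.
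\end{lemm}

\pf If $R\subset E^*$ is reflexive, the adjoint of the evaluation map $E\to R^*$ is the inclusion of $R$ in $E^*$. So $R^*$ is a quotient of $E$, and it has an unconditional basis if $R$ does.

By (A), it remains to consider the cases where $E^*$ contains $c_0$ or $\ell_1$. The first is covered by (B). In the second, apply (C) to a separable subspace of $E$ which norms the copy of $\ell_1$.\pff

\pfof{Theorem \ref{three}} Suppose that no QS-space of $X$ has an unconditional basis. If $X$ has a reflexive QS-space, Theorem \ref{main} gives a reflexive QHI QS-space, and any subspace of it with a basis satisfies ii). Otherwise take $V$ from Theorem \ref{restricted}. It has the restricted QHI property, and none of its QS-spaces is reflexive or has an unconditional basis. By Lemma \ref{dual}, it satisfies iii).

Clearly ii) excludes both i) and iii), and i) excludes iii) by (A).\pff

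\pfof{Theorem \ref{bidual}} Let $E$ be a separable infinite dimensional subspace of $X$, so that $E\subset E^{**}\subset X^{**}$. If $E^{**}$ is separable, we conclude by (D) and Theorem \ref{main}.

Otherwise one of $E$ and $E^*$ is separable with non separable dual. Its bidual contains an unconditional basic sequence, either because it contains $\ell_1$ or by (E). Thus $E^{**}$ or $(E^{**})^*$ contains such a sequence. In both cases $E^{**}$ has a QS-space with an unconditional basis, using Lemma \ref{dual} in the second.\pff

\section{Remarks and open questions}

\paragraph{Remark 17} The constant in Theorem \ref{precise} is optimal. If a QS-space of $Y_r/Z_r$ has a $C$-unconditional basis, then by Proposition \ref{angle} the spans of its even and odd terms give $p,q\leq r$ with $A(p,q)\geq1/C$. So for the pair $r$ of that theorem,
$$\sup_{p,q\leq r}A(p,q)=\sup\{1/C:\mbox{ some QS-space of $Y_r/Z_r$ has a $C$-unconditional basis}\},$$
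where the supremum of the empty set is $0$.

\paragraph{Remark 18} Following \cite{F2}, say that $X$ is {\em QS-saturated} with a class of spaces if every QS-space of $X$ has a further QS-space in that class. By Theorem \ref{main}, a reflexive space which is QS-saturated with decomposable spaces is QS-saturated with spaces having an unconditional basis. In other words, a reflexive space has a QHI QS-space if and only if it is not QS-saturated with spaces having an unconditional basis.

Likewise, by Theorem \ref{main} and \cite{O}, a reflexive space which is QS-saturated with HI spaces is QS-saturated with QHI spaces. It therefore has a QS-space all of whose QS-spaces have HI duals. Under the same hypothesis, \cite[Remark 24]{F2} gave a QS-space saturated with subspaces having HI duals.

\paragraph{Remark 19} Proposition \ref{key} needs only that $X^*$ be separable, and it gives some information without reflexivity. Say that an operator $T$ on $Y$ has the {\em point of continuity property} (PCP) if every non empty bounded subset of $Y$ has non empty relatively weakly open subsets whose images under $T$ have arbitrarily small diameter.

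\smallskip
{\em Suppose that $X^*$ is separable and that, for every QS-pair $(Z,Y)$ of $X$, the quotient map $Y\to Y/Z$ fails the PCP. Then $X$ has a QS-space which is isomorphic to $c_0$ or is QHI.}

\pf Suppose that $X$ has no QHI QS-space. By Lemma \ref{stable} and Propositions \ref{angle} and \ref{key}, there are $\rho$, $C$ and $(Z,Y)$ satisfying (\ref{start}) and (\ref{decrease}). The quotient map $Q:Y\to Y/Z$ fails the PCP, and the weak topology is metrizable on bounded sets. So there are $\delta>0$ and a non empty set $B$ of vectors of $Y$ of norm at most $1/2$, such that each $x\in B$ is the weak limit of a sequence $(x_m')$ in $B$ with $\norm{Q(x_m'-x)}\geq\delta$.

For $x_0,\dots,x_n\in B$, let
$$\gamma(x_0,\dots,x_n)=\sup\ \rho\Big(x_n,\ f,\ \re f\Big(x_0+\sum_{i=1}^n\eps_i(x_i-x_{i-1})\Big)-C\Big),$$
the supremum being over all signs and all $f$ in the unit ball of $Z^\perp$. By (\ref{start}), $\gamma(x_0)\leq0$. Let $(x_m')$ be the sequence attached to $x_n$, and let $w_m=x_m'-x_n$. Any sequence $(f_m)$ in the unit ball of $Z^\perp$ has a subsequence converging weak$^*$ to some $f$ in that ball. Along it, $(w_m,f_m-f)$ is a null sequence of $(Z,Y)$ and $f(w_m)\to0$. As in Lemma \ref{step}, (\ref{decrease}) then gives
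$$\limsup_m\gamma(x_0,\dots,x_n,x_m')\leq\gamma(x_0,\dots,x_n).$$

We may therefore choose $(x_n)$ in $B$ such that $\gamma(x_0,\dots,x_n)<1/2$ for all $n$, and such that the vectors $d_n=Q(x_n-x_{n-1})$ have norm at least $\delta$. Using $\pi\leq\rho$ and functionals of norm $1/2$, we get
$$\Big\|Qx_0+\sum_{i=1}^n\eps_id_i\Big\|\leq2C+1$$
for all $n$ and all signs. So $\sum d_n$ is weakly unconditionally Cauchy and does not converge. By the theorem of Bessaga and Pe\l czy\'nski \cite[2.e.4]{LT}, $Y/Z$ contains $c_0$.\pff

\paragraph{Question 20} Does every space as in Theorem \ref{three} iii) have a QHI QS-space? This is exactly what remains of Ferenczi's question. Spaces containing no $c_0$, no $\ell_1$ and no reflexive subspace do exist \cite{G1,AAT}, although iii) asks for this in every QS-space and in its dual.

Our argument meets two obstacles there. If $X^*$ is not separable, neither is the set of states in Lemma \ref{stable}. If $X^*$ is separable, the limit $x$ in Lemma \ref{step} lies in $X^{**}$, which is not separable by (D). In both cases a countable diagonalization no longer reaches all the states that are needed.

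\paragraph{Question 21} Argyros and Beanland \cite{AB} asked whether every separable space has a quotient which is HI or has an unconditional basis. Our construction passes to subspaces as well as to quotients, so it does not decide this. Is the answer positive for reflexive spaces?

\end{document}
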